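# Invariants of r-spin TQFTs via cyclic covers and Fermat's little theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carqueville, Meir and Szegedy determined which invariants of closed $r$-spin surfaces come from a TQFT with values in a rigid abelian symmetric monoidal category with finite-dimensional Hom spaces. We give a short direct proof. Both directions rest on the fact that the trace of the $n$-th power of a bordism is an $n$-fold cyclic cover of its trace. The proof uses no Frobenius algebras, no presentation of the bordism category, and no previously constructed TQFT or Deligne category.

## 1. Introduction

Fix a field $K$ of characteristic $0$, with algebraic closure $\bar K$, and an integer $r\ge1$. Put $s=r$ if $r$ is odd and $s=r/2$ if $r$ is even. Up to diffeomorphism, the closed connected $r$-spin surfaces are:

- the sphere, if $r\le 2$;
- one torus $T_d$ for each divisor $d$ of $r$;
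- surfaces $\Sigma_n^\varepsilon$ of genus $sn+1$, for $n\ge1$. If $r$ is even, $\varepsilon=\pm$ records the Arf invariant. If $r$ is odd, there is one surface for each $n$, and we put $\varepsilon=+$.

An *$r$-spin TQFT* is a symmetric monoidal functor on the $r$-spin bordism category $\mathrm{Bord}_2^r$. A $K$-linear symmetric monoidal category is *good* if it is abelian and rigid, has finite-dimensional Hom spaces, and has $\mathrm{End}(\mathbf 1)=K$. A sequence $(a_n)_{n\ge1}$ is an *exponential sum* if there are finitely many $t_i,\lambda_i\in\bar K$ with $a_n=\sum_i t_i\lambda_i^n$ for all $n\ge 1$.

**Theorem.** *Let $f$ be a $K$-valued function on diffeomorphism classes of closed connected $r$-spin surfaces. The following are equivalent.*

*(a) There are a good category $\mathcal C$ and a TQFT $Z\colon \mathrm{Bord}_2^r\to\mathcal C$ with $Z(\Sigma)=f(\Sigma)$ for all closed connected $\Sigma$.*

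*(b) For each $\varepsilon$, the sequence $(f(\Sigma_n^\varepsilon))_{n\ge1}$ is an exponential sum.*

*When these hold, $\mathcal C$ can be chosen semisimple.*

In particular, the values on the tori and the sphere are unconstrained.

For $K=\bar K$, a sequence is an exponential sum exactly when
$$\sum_{n\ge1}a_nz^n\in\operatorname{span}\Big\{\frac1{1-\lambda z}\Big\}_{\lambda\in K},$$
since the term $\lambda=0$ adjusts the constant coefficient. So the Theorem contains both parts of the main theorem of Carqueville, Meir and Szegedy [CMS, Theorem 1.2]. Their proof relies on [Me], where $K$ is algebraically closed.

Over other fields one must allow $\lambda_i\in\bar K$. For example, the Theorem realises $a_n=(\sqrt{-1})^n+(-\sqrt{-1})^n$ over $\mathbb Q$.

### Previous proofs

The case $r=1$ is due to Khovanov, Ostrik and Kononov [KOK]. They construct commutative Frobenius algebras in products of Deligne's interpolation categories [De].

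For general $r$, the only proof I know is that of [CMS]. It works within Meir's theory of good characters [Me], as does the later work [Ne] on open-closed theories. Its proof of (b)⇒(a) uses:

1. the classification of $r$-spin TQFTs by closed $\Lambda_r$-Frobenius algebras [SS];
2. several explicit families of such algebras, including separate non-semisimple families for odd and even $r$, whose axioms must be checked and whose invariants must be computed;
3. pullbacks, direct sums and tensor products of these algebras, and Deligne products of their ambient categories;
4. Deligne's categories $\mathrm{Rep}(S_t)$, to obtain scalar multiples.

### What is new

The proof below needs none of items 1–4, and it treats all $r$ together. They are replaced by one congruence (Lemma 3): *if $f$ satisfies (b), then modulo suitable primes $p$ it is unchanged by passing to a $p$-fold cyclic cover.* This forces nilpotent endomorphisms to have trace zero in the category universally attached to $f$, and that category is then semisimple.

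The only substantial outside input about $r$-spin surfaces is the classification of the closed ones, which is already needed to state the Theorem. No result of [CMS], [KOK], [Me], [SS] or [De] is used. The explicit super vector space TQFTs of [CMS, Theorem 1.1] are a separate result, which we neither need nor reprove.

The surrounding tools are known, and we include their short proofs. The target category is the universal construction of [BHMV], in the form used in [KOK, Me, CMS]. The semisimplicity argument is Jannsen's [Ja], and the trace argument for necessity is as in [De, KOK, Me]. Computing traces by taking $p$-th powers modulo $p$ is a method of Passman and Zalesskii for group rings [Pa, Ch. 2]. Harman and Snowden [HS] used it for tensor categories attached to oligomorphic groups.

## 2. Surfaces

An $r$-spin structure on an oriented surface is a principal $\mathbb Z/r$-cover of the unit tangent bundle with monodromy $1$ around each fibre. For an oriented simple closed curve $\gamma$, let $w(\gamma)\in\mathbb Z/r$ be the monodromy along its tangent lift.

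A *geometric basis* of a closed connected surface of genus $g$ is a system of oriented simple closed curves $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ in which $\alpha_i$ crosses $\beta_i$ once and all other pairs are disjoint. We call the pairs $(x_i,y_i)=(w(\alpha_i),w(\beta_i))$ the *coordinates* of the surface in this basis.

We use three standard facts.

**(F1) Closed surfaces** ([GG, §§4–5], [RW, §2]). A closed connected surface of genus $g$ has an $r$-spin structure exactly when $r\mid 2g-2$. In that case all lists of coordinates occur. The diffeomorphism class is determined by $g$ together with the following invariants, computed in any geometric basis:
$$d=\gcd(x_1,y_1,r)\quad\text{if } g=1,\qquad\quad \varepsilon=(-1)^{\sum_i(x_i+1)(y_i+1)}\quad\text{if } g\ge2 \text{ and } r \text{ is even}.$$
For $g=1$ this is just the list of orbits of $SL_2(\mathbb Z)$ on $(\mathbb Z/r)^2$.

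**(F2) Removing $r$ handles.** A connected subsurface $J$ of genus $r$ with one boundary circle can be replaced by a disc without changing the $r$-spin structure outside $J$.

Indeed, by Poincaré–Hopf, $w(\partial J)=\chi(J)=1-2r\equiv1\pmod r$. This is also the value on the boundary of a disc. An $r$-spin structure on an annulus is determined up to isomorphism by $w$ of its core, so the disc can be glued in.

**(F3) Bordisms.** The category $\mathrm{Bord}_2^r$ is rigid. The dual of an object is the same collared $1$-manifold with reversed coorientation, and evaluation and coevaluation are bent cylinders. Hence the categorical trace of a bordism $M\colon S\to S$ is the closed surface $\widehat M$ obtained by gluing its two ends together.

For fixed $S$, there are only finitely many bordisms $M\colon\varnothing\to S$ of bounded genus without closed components. Indeed, there are finitely many underlying oriented bordisms. On each, the isomorphism classes of $r$-spin structures relative to the boundary, if there are any, form a torsor under the finite group $H^1(M,\partial M;\mathbb Z/r)$.

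**Lemma 1 (cyclic covers).** *Let $\Sigma$ have coordinates $(x_i,y_i)_{1\le i\le g}$, where $g\ge1$. Let $H$ be the bordism from a circle to itself obtained by cutting $\Sigma$ along $\alpha_1$. For $n\ge 1$, the surface $\widehat{H^n}$ is connected of genus $n(g-1)+1$. It has coordinates*
$$(x_1,\,ny_1),\quad\text{followed by $n$ copies of }(x_2,y_2),\dots,(x_g,y_g).$$

*Proof.* The surface $\widehat{H^n}$ is a connected $n$-fold cover of $\Sigma$ with the pulled-back structure. Its Euler characteristic gives its genus. The preimage of $\beta_1$ is a single curve covering $\beta_1$ $n$ times, so it has $w=ny_1$. Every other basis curve has $n$ disjoint lifts, each with unchanged $w$. One lift of $\alpha_1$, the preimage of $\beta_1$, and all lifts of the remaining curves form a geometric basis. ∎

## 3. Proof of (a)⇒(b)

In a good category, an endomorphism $u$ with $u^k=0$ has trace zero. To see this, factor $u=\iota\pi$ through its image. Since $\iota(\pi\iota)^{k-1}\pi=0$, with $\iota$ monic and $\pi$ epic, we have $(\pi\iota)^{k-1}=0$. Also $\operatorname{tr}(u)=\operatorname{tr}(\pi\iota)$, so the claim follows by induction on $k$.

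Now fix $\varepsilon$. Apply Lemma 1 to the surface of genus $s+1$ with coordinates
$$(x,0),(1,1),\dots,(1,1),$$
where $x=1$ if $\varepsilon=+$ and $x=0$ if $\varepsilon=-$. By (F1), $\widehat{H^n}=\Sigma_n^\varepsilon$. Symmetric monoidal functors preserve traces, so $h=Z(H)$ satisfies
$$f(\Sigma_n^\varepsilon)=\operatorname{tr}(h^n)\qquad(n\ge1).$$

As Hom spaces are finite-dimensional, $h$ has a minimal polynomial. Let $Q$ be the product of its distinct irreducible factors. Each $h^nQ(h)$ is nilpotent, so it has trace zero. Thus the sequence $\operatorname{tr}(h^n)$ satisfies the linear recurrence with characteristic polynomial $Q$. The roots of $Q$ in $\bar K$ are distinct, so this sequence is an exponential sum. ∎

## 4. Proof of (b)⇒(a)

Using a single finite list of $\lambda_i\in\bar K$, write
$$f(\Sigma_n^\varepsilon)=\sum_i t_i^\varepsilon\lambda_i^n. \tag{1}$$
Extend $f$ multiplicatively to disconnected surfaces, and then linearly.

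Let $\mathcal A$ be the category whose objects are formal finite direct sums of objects of $\mathrm{Bord}_2^r$, and whose morphisms are matrices of $K$-linear combinations of bordisms. It is rigid symmetric monoidal. For an endomorphism $u$, put
$$\tau(u)=f(\operatorname{tr}u)\in K.$$
Then $\tau(uv)=\tau(vu)$, and $\tau(M)=f(\widehat M)$ for a bordism $M\colon S\to S$.

Call $u\colon X\to Y$ *negligible* if $\tau(vu)=0$ for all $v\colon Y\to X$. Negligible morphisms form an ideal, by cyclicity of $\tau$. It is a tensor ideal, because $\tau(v\circ(u\otimes 1_W))=\tau(v'u)$, where $v'$ is the partial trace of $v$ over $W$.

Let $\bar{\mathcal A}$ be the quotient by this ideal, and let $\mathcal C$ be the idempotent completion of $\bar{\mathcal A}$. Then $\mathcal C$ is additive, $K$-linear and rigid symmetric monoidal. The negligible endomorphisms of $\varnothing$ form the kernel of $f$. Hence $\mathrm{End}_{\mathcal C}(\mathbf 1)=K$, and the tautological functor $Z\colon\mathrm{Bord}_2^r\to\mathcal C$ has $Z(\Sigma)=f(\Sigma)$.

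It remains to show that $\mathcal C$ has finite-dimensional Hom spaces and is semisimple abelian.

### 4.1 Finite dimension

**Lemma 2.** *The Hom spaces of $\bar{\mathcal A}$, and hence those of $\mathcal C$, are finite-dimensional.*

*Proof.* Choose a monic polynomial $\sum_{j=0}^m q_jz^{m-j}\in K[z]$ that vanishes at all the $\lambda_i^{r/s}$. By (1),
$$\sum_{j=0}^m q_j\,f\big(\Sigma^\varepsilon_{n-jr/s}\big)=0\qquad\text{whenever } sn>mr. \tag{2}$$

By rigidity and additivity, it suffices to treat $\mathrm{Hom}(\varnothing,S)$ for $S$ in $\mathrm{Bord}^r_2$. Closed components become scalars in $\bar{\mathcal A}$. By (F3) and induction on total genus, it is enough to prove the following: if $M\colon\varnothing\to S$ has a component of genus at least $mr^3+2$, then in $\bar{\mathcal A}$ it is a linear combination of bordisms of smaller total genus.

Such a component contains $mr^3$ disjoint one-holed tori. In each, choose two curves crossing once; this gives a pair of coordinates in $(\mathbb Z/r)^2$. By pigeonhole, $mr$ of the tori have the same pair. Join these by bands, in groups of $r$, to get disjoint subsurfaces $J_1,\dots,J_m$ as in (F2). Let $M_j$ be $M$ with $J_1,\dots,J_j$ replaced by discs, so that $M_0=M$.

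Let $N\colon S\to\varnothing$ be any bordism. The component of $N\circ M$ containing the $J_i$ is some $\Sigma_n^\varepsilon$ with $sn>mr$. Complete the chosen curves in the $J_i$ to a geometric basis of it, using curves outside all the $J_i$.

Replacing one $J_i$ by a disc deletes $r$ equal pairs from the list of coordinates. This lowers the genus by $r$ and, by (F1), preserves $\varepsilon$. So in $N\circ M_j$ this component becomes $\Sigma^\varepsilon_{n-jr/s}$, and the other components are unchanged. By (2),
$$\sum_j q_jf(N\circ M_j)=0.$$
Thus $\sum_jq_jM_j$ is negligible, and $M=-\sum_{j\ge1}q_jM_j$ in $\bar{\mathcal A}$. ∎

### 4.2 The congruence

Let $R_0\subset\bar K$ be the ring generated by the $t_i^\varepsilon$, the $\lambda_i$, and the finitely many values of $f$ in genus $0$ and $1$. It is finitely generated and contains the value of $f$ on every closed surface.

**Lemma 3.** *Let $p\nmid r$ be a prime and $\varphi\colon R_0\to\mathbb F_p$ a ring homomorphism. For every bordism $M\colon S\to S$,*
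$$\varphi\big(f(\widehat{M^p})\big)=\varphi\big(f(\widehat M)\big).$$

*Proof.* The surface $\widehat{M^p}$ is a $p$-fold cyclic cover of $\widehat M$, with the pulled-back $r$-spin structure. Its monodromy along a loop is the intersection number of the loop with $S$, modulo $p$. Since $f$ is multiplicative, it suffices to compare a component $\Sigma$ of $\widehat M$ with its preimage $\widetilde\Sigma$.

If the monodromy on $\Sigma$ is trivial, then $\widetilde\Sigma$ consists of $p$ copies of $\Sigma$. So $f(\widetilde\Sigma)=f(\Sigma)^p$, and we are done because $a^p=a$ in $\mathbb F_p$.

Otherwise the class of $S\cap\Sigma$ in $H_1(\Sigma;\mathbb Z)$ is $k$ times a primitive class, with $p\nmid k$. A primitive class is represented by a non-separating simple closed curve [FM, Proposition 6.2]. Take this curve as $\alpha_1$ in a geometric basis. Intersection with $S$ and intersection with $\alpha_1$ have the same kernel modulo $p$. So $\widetilde\Sigma$ is the $p$-fold cover described in Lemma 1, and (F1) identifies it:

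- If $\Sigma=T_d$, then $\widetilde\Sigma=T_d$, because $\gcd(x_1,py_1,r)=\gcd(x_1,y_1,r)$.
- If $\Sigma=\Sigma_n^\varepsilon$, then $\widetilde\Sigma=\Sigma_{pn}^\varepsilon$, because $p$ is odd when $r$ is even. The claim then follows from (1), since $\varphi(\lambda_i)^{pn}=\varphi(\lambda_i)^n$. ∎

This also explains why the torus values are unconstrained: these covers do not change the type of a torus.

The next lemma, which is classical, supplies the homomorphisms $\varphi$.

**Lemma 4.** *A finitely generated subring $R\subset\bar K$ has a unital homomorphism to $\mathbb F_p$ for infinitely many primes $p$.*

*Proof.* By the Nullstellensatz, the quotient of $R\otimes\mathbb Q$ by a maximal ideal is a number field. Write it as $\mathbb Q(\theta)$, where $\theta$ is an algebraic integer with minimal polynomial $P\in\mathbb Z[z]$. For some integer $D\ge1$, the image of $R$ lies in
$$\mathbb Z[1/D][\theta]\cong\mathbb Z[1/D][z]/(P).$$
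This ring maps to $\mathbb F_p$ whenever $p\nmid D$ and $P$ has a root modulo $p$.

There are infinitely many such $p$. This is clear if $c=P(0)$ is zero. Otherwise, for large $k$, the integer $P(c\cdot k!)/c$ has absolute value greater than $1$ and is congruent to $1$ modulo $k!$. So it has a prime factor greater than $k$. ∎

**Lemma 5.** *Let $u$ be an endomorphism in $\mathcal A$ that becomes nilpotent in $\bar{\mathcal A}$. Then $\tau(u)=0$.*

*Proof.* Write $u=\sum_ic_iM_i$, where $c_i\in K$ and each $M_i$ is a matrix whose only nonzero entry is a single bordism. Some power of $u$ is negligible, so $\tau(u^p)=0$ for all large $p$.

Suppose that $\tau(u)\ne0$. Let $R$ be generated by $R_0$, the $c_i$, and $\tau(u)^{-1}$. By Lemma 4, there is a homomorphism $\varphi\colon R\to\mathbb F_p$ for some prime $p\nmid r$ with $\tau(u^p)=0$. Expand
$$\tau(u^p)=\sum_{i_1,\dots,i_p}c_{i_1}\cdots c_{i_p}\,\tau(M_{i_1}\cdots M_{i_p}).$$
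Each term lies in $R$ and is unchanged by cyclic rotation of the indices. Non-constant index tuples form orbits of size $p$, so their total contribution is killed by $\varphi$. Therefore
$$0=\varphi(\tau(u^p))=\sum_i\varphi(c_i)^p\,\varphi(\tau(M_i^p))=\sum_i\varphi(c_i)\,\varphi(\tau(M_i))=\varphi(\tau(u)).$$
The third equality uses Lemma 3 when the entry of $M_i$ is on the diagonal. When it is off the diagonal, $\tau(M_i^p)=\tau(M_i)=0$.

But $\tau(u)$ is a unit of $R$, so $\varphi(\tau(u))\neq0$. This is a contradiction. ∎

### 4.3 Conclusion

Let $E$ be the endomorphism algebra of an object of $\bar{\mathcal A}$. It is finite-dimensional by Lemma 2. If $u$ lies in its Jacobson radical, then $vu$ is nilpotent for every $v\in E$. By Lemma 5, $\tau(vu)=0$ for all $v$, so $u=0$ in $\bar{\mathcal A}$. Hence $E$ is semisimple. Every endomorphism algebra in $\mathcal C$ has the form $eEe$ for such an $E$ and an idempotent $e$, so it is semisimple too.

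Let $u\colon X\to Y$ be a morphism of $\mathcal C$. In a semisimple algebra, every element $a$ satisfies $aba=a$ for some $b$. Applying this in $\mathrm{End}(X\oplus Y)$ gives $v\colon Y\to X$ with $uvu=u$.

The idempotents $vu$ and $uv$ split in $\mathcal C$. The morphism $u$ maps the image of $vu$ isomorphically onto the image of $uv$, and it vanishes on the image of $1-vu$. So every morphism of $\mathcal C$ is the direct sum of an isomorphism and a zero morphism.

It follows that kernels and cokernels exist, that coimages map isomorphically onto images, and that every short exact sequence splits. Since its Hom spaces are finite-dimensional, $\mathcal C$ is a semisimple good category. The functor $Z$ realises $f$, which proves the Theorem. ∎
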